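# AN INTERCHANGE LEMMA FOR INDEXED LANGUAGES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove an interchange lemma for indexed languages and use it to show that the Brin–Thompson group $3V$, an automaton group, and a wreath product of two co-context-free groups do not have indexed co-word problem.

## Section 1. Introduction.

A finitely generated group is *co-indexed* if the words which do not represent the identity form an indexed language. Holt and Röver [HR] proved that Thompson's group $V$ and the groups generated by bounded automata are co-indexed. Their examples lie in a class of co-indexed groups which is closed under wreath products with virtually free top group. These results have been sharpened to smaller language classes in [LS], [BE] and [AHR], but negative results have been lacking. As far as we know it has remained open whether the higher dimensional groups $nV$ are co-indexed, whether all automaton groups are, and whether co-indexed groups are closed under wreath products. We answer all three questions in the negative, the first for $n\ge 3$. We do not decide the case of $2V$.

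Complexity theory does not settle these questions. Indexed languages lie in NP and may be NP-complete [R]. The co-word problem of $nV$ is in NP [Bi], and our wreath product has word problem solvable in polynomial time. The automaton group of [WW] gives an example under the assumption that NP differs from PSPACE. The pumping and shrinking lemmas of [H] and [G] are hard to apply, because they give no means of making the altered word equal to the identity.

Our tool, Theorem A, exchanges letters between different words of the same length. Its closest predecessor is the interchange lemma of Ogden, Ross and Winklmann for context-free languages [ORW]. We apply it by a rectangle argument of the kind used for branching programs in [BRS], together with the monotone expanders of Bourgain and Yehudayoff [BY]. For the connection between such graphs and machines with several stacks see [DW].

## Section 2. An Interchange Theorem.

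Throughout, $\Sigma$ is a finite alphabet and $[n]=\{1,\dots,n\}$. Two words of length $n$ *agree on* $P\subset[n]$ if they have the same letter at each position in $P$. A *break* of a partition of $[n]$ is an $i$ such that $i$ and $i+1$ lie in different parts.

**Theorem A.** *Let $L$ be an indexed language over $\Sigma$ and let $0<\eta\le1$. There is a constant $C$ such that for all large $n$ the set of words of length $n$ in $L$ is a union of at most $2^{Cn\log\log n/\log n}$ sets $W$, each equipped with a partition of $[n]$ having these properties.*

(1) *Every part has at most $\eta n$ elements.*

(2) *There are at most $Cn/\log n$ breaks.*

(3) *A word of length $n$ lies in $L$ if on each part it agrees with some member of $W$.*

In (3) different members of $W$ may be used for different parts. We prove Theorem A in Section 3.

The applications use the following theorem of [BY]. There are constants $d$ and $\delta>0$ such that for infinitely many $q$ there exist strictly increasing partial maps $\psi_1,\dots,\psi_d$ from $[q]$ to $[q]$ with $|\bigcup_j\psi_j(I)|\ge(1+\delta)|I|$ whenever $I\subset[q]$ and $|I|\le q/2$. We first amplify the expansion. Graphs are directed and may have loops and multiple edges. An edge $e$ has source $s(e)$ and target $t(e)$.

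**Lemma 1.** *There are integers $D$ and $k$ such that for infinitely many $q$ some graph on $[q]$, with all in-degrees and out-degrees equal to $D$, has these properties.*

(1) *The edges fall into $k$ classes, each the graph of a strictly increasing partial map.*

(2) *For $I,J\subset[q]$ the number of edges from $I$ to $J$ is at most*
$$\frac{D|I||J|}{q}+\frac{D}{100}\sqrt{|I||J|}.$$

*Proof.* Take the graphs of the maps $\psi_j$ and $\psi_j^{-1}$, and add loops until every out-degree is $4d$. The edges fall into $6d$ classes as in (1). The adjacency matrix is symmetric, and its eigenvalues are nonnegative because each vertex has at least $2d$ loops. At least $\delta|I|$ edges leave any set $I$ with $|I|\le q/2$. By Cheeger's inequality [HLW] the second eigenvalue is at most $4d\lambda$, where $\lambda<1$ depends only on $d$ and $\delta$.

Choose $r$ with $\lambda^r\le 1/100$ and take as new edges the walks of length $r$. A composite of increasing maps is increasing, so (1) holds with $k=(6d)^r$. Condition (2) is the expander mixing lemma [HLW] with $D=(4d)^r$. □

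From now on $D$ and $k$ are fixed. For a graph as in Lemma 1 let $E$ be the set of edges and $m=|E|=Dq$. Listing $E$ by increasing source, with ties broken arbitrarily, gives the *source order*. The *target order* is defined similarly. By (1) the two orders coincide on each class.

A *template* is a word over $\Sigma$ containing $2m$ blanks, named $x_e$ and $y_e$ for $e\in E$. The blanks $x_e$ must occur in source order or its reverse, and the blanks $y_e$ in target order or its reverse. Each blank comes with a letter for the value $0$ and a letter for the value $1$. Thus a template $u$ yields a word $u(x,y)$ for all $x,y\in\{0,1\}^E$.

Indexed languages are closed under inverse homomorphism [A]. Hence being co-indexed is independent of the finite generating set and passes to finitely generated subgroups. Our generating sets are closed under inversion and contain the identity.

**Corollary 1.** *Let $G$ be a group generated by $\Sigma$, and let $c$ be a constant. Suppose that for each graph of Lemma 1 there are words $a,b$ and a template $u$, all of length at most $cm$, such that $a$ commutes with $u(x,y)\,b\,u(x,y)^{-1}$ in $G$ if and only if $x\ne y$. Then $G$ is not co-indexed.*

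*Proof.* Suppose that the co-word problem $L$ is indexed. Writing $u$ for $u(x,y)$, put
$$w(x,y)=a^{-1}\,u\,b^{-1}u^{-1}\,a\,u\,b\,u^{-1}.$$
This word is in $L$ exactly when $x=y$. Its length $n$ is independent of $x,y$ and satisfies $8m\le n\le 8cm$. Apply Theorem A with $\eta=1/(800c)$ and $m$ large. One of the sets $W$ contains $w(x,x)$ for all $x$ in a set $X$ of size $2^{m-o(m)}$. Its partition has $o(m)$ breaks, and its parts have size at most $m/100$.

Each blank occurs four times in $w$, once in each copy of $u^{\pm1}$. Call $e$ *separated* if no part contains both an occurrence of $x_e$ and an occurrence of $y_e$. We claim that at least $m/2$ edges are separated.

In each copy, the $D$ blanks $x_e$ with $s(e)=v$ form the *$x$-block* of the vertex $v$, and the $D$ blanks $y_e$ with $t(e)=v$ form its *$y$-block*. The $x$-blocks span disjoint intervals, and so do the $y$-blocks. Hence only $o(m)$ blocks meet more than one part. Discard the $o(m)$ edges which have a blank in such a block.

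Now fix an ordered pair of copies, possibly equal. For a part $P$ let $I_P$ be the set of vertices whose $x$-block in the first copy lies in $P$. Let $J_P$ be the set whose $y$-block in the second copy lies in $P$. We have $|I_P|\le q/100$, $\sum_P|I_P|\le q$ and $\sum_P|J_P|\le q$. By Lemma 1 and the Cauchy–Schwarz inequality, the number of edges which run from $I_P$ to $J_P$ for some $P$ is at most
$$\sum_P\left(\frac{D|I_P||J_P|}{q}+\frac{D}{100}\sqrt{|I_P||J_P|}\right)\le\frac m{100}+\frac m{100}.$$
There are sixteen pairs of copies, so at most $0.32m+o(m)$ edges are not separated. The claim follows.

Color the parts red or blue independently at random. For a separated edge $e$, with probability at least $2^{-8}$ all occurrences of $x_e$ are red and all occurrences of $y_e$ are blue. Fix a coloring in which this happens for a set $E_0$ of at least $m/512$ edges.

As $|X|>2^{m-|E_0|}$, there are distinct $x,x'\in X$ which agree outside $E_0$. The word $w(x,x')$ agrees with $w(x,x)$ on every red part and with $w(x',x')$ on every blue part. By Theorem A it lies in $L$, although $x\ne x'$. □

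Wreath products below are restricted.

**Corollary 2.** *Let $K$ and $T$ be finitely generated groups with $K$ nonabelian. Suppose $T$ contains a direct product $H_1\times\dots\times H_k$ in which each factor has a free subsemigroup of rank two. Then $K\wr T$ is not co-indexed.*

*Proof.* Let $h_{i,0},h_{i,1}$ freely generate a subsemigroup of $H_i$, and let $i(e)$ be the class of $e$. Define
$$u(x,y)=\Big(\prod_{e} h_{i(e),x_e}\Big)\Big(\prod_{e} h_{i(e),y_e}\Big)^{-1},\tag{$*$}$$
where the first product is taken in source order and the second in target order. Since the orders coincide on each class, $u(x,y)=1$ if and only if $x=y$.

Take noncommuting elements $a,b$ in the copy of $K$ indexed by the identity of $T$. If $x\neq y$, conjugation by $u(x,y)$ moves $b$ into a different copy of $K$, where it commutes with $a$. Apply Corollary 1. □

For example the solvable group $S_3\wr\big((C_2\wr\mathbb Z)\wr\mathbb Z\big)$ is not co-indexed. Both $S_3$ and $(C_2\wr\mathbb Z)\wr\mathbb Z$ have context-free co-word problem [HRRT], so the class of co-indexed groups is not closed under wreath products.

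In the next two proofs groups act on the left.

**Corollary 3.** *There is a finite invertible automaton whose group is not co-indexed.*

*Proof.* We start from the lamplighter automaton [GZ]. Its states act on coefficient sequences of power series $f\in\mathbb F_2[[z]]$ by $h_\epsilon(f)=(1+z)f+\epsilon$, where $\epsilon\in\{0,1\}$. The element
$$(h_{\epsilon_0}\cdots h_{\epsilon_{r-1}})(h_{\epsilon'_0}\cdots h_{\epsilon'_{r-1}})^{-1}$$
is translation by $\sum_j(\epsilon_j+\epsilon'_j)(1+z)^j$. Every polynomial of degree less than $r$ arises in this way, and zero arises only when the two sequences are equal.

Let $\Omega=\{0,1\}^{k+1}\cup\{\#\}$. The *address* of a word over $\Omega$ is its longest prefix without $\#$. We regard an address of length $j$ as a tuple $(f_0,\dots,f_k)$ of power series modulo $z^j$. For $0\le i\le k$ let $h_{i,\epsilon}$ apply $h_\epsilon$ to $f_i$ and change nothing else.

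Choose noncommuting permutations $\alpha,\beta$ of $\Omega$. Let $\hat\alpha$ apply $\alpha$ to the letter following the first $\#$, provided that there is such a letter and the address is zero. Let it change nothing else, and define $\hat\beta$ likewise. All these maps are states of one finite invertible automaton. Its only other states are the identity and the two maps which apply $\alpha$ or $\beta$ to the first letter.

Define $u(x,y)$ by $(*)$. It fixes $f_0$ and adds to $f_1,\dots,f_k$ polynomials of degree less than $m$, which all vanish exactly when $x=y$. Let $g$ be a word of length $2m$ in the $h_{0,\epsilon}^{\pm1}$ which adds $z^{m-1}$ to $f_0$. Put $a=\hat\alpha g\hat\alpha^{-1}g^{-1}$ and $b=\hat\beta$.

Both $a$ and $ubu^{-1}$ change only the letter following the first $\#$, by a permutation depending on the address. At addresses of length less than $m$ the element $a$ is trivial. At each length $j\ge m$ it applies $\alpha$ at the zero address, $\alpha^{-1}$ at one address with $f_0\ne0$, and the identity elsewhere. At the same length $ubu^{-1}$ applies $\beta$ at the address $u(0)$ and the identity elsewhere. This address has $f_0=0$, and it is zero exactly when $x=y$. Thus Corollary 1 applies. □

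The Brin–Thompson group $nV$ consists of the homeomorphisms of $(\{0,1\}^{\mathbb N})^n$ which are locally given by replacing a prefix in each coordinate [Br]. It is finitely presented [HM], and $1V=V$.

**Corollary 4.** *For $n\ge3$ the group $nV$ is not co-indexed.*

*Proof.* As $nV$ contains $3V$, we may take $n=3$. Let $\theta_{ij}\in 3V$ move the first bit of coordinate $i$ to the front of coordinate $j$, and let $\phi$ flip the first bit of coordinate $1$. Call the first $m$ places of coordinate $1$ the *register*.

For each $e$ in source order apply $\phi^{x_e}$ and then $\theta_{12}$, and finish with $\theta_{21}^m$. This gives a word $v(x)$ of length $3m$ which adds $x$, listed in source order, to the register. In the same way a word $v'(y)$ adds $y$, listed in target order.

Given a set of places in the register, move the $m$ bits out one at a time. Send those in the chosen places to coordinate $2$ and the others to coordinate $3$. Return the bits sent to coordinate $3$, and then those sent to coordinate $2$. These $2m$ moves bring the chosen bits to the front, preserve the order within each of the two groups, and change nothing outside the register.

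If the places are labelled by $E$ in any order, $k$ such passes sort the register by class while preserving the order within each class. The source and target orders are sorted into the same arrangement. Hence some word $\pi$ of length $4km$ rearranges the register from source order to target order. The template
$$u(x,y)=v(x)\,\pi^{-1}v'(y)\,\pi$$
adds $x+y$, listed in source order, to the register and changes nothing else.

Let $V$ act on coordinate $1$. Choose noncommuting $\alpha,\beta\in V$ supported on the sequences beginning with $0$, and choose $\gamma\in V$ with $\gamma(0\xi)=00\xi$ for all $\xi$. Then $a=\gamma^{m-1}\alpha\gamma^{1-m}$ and $b=\gamma^{m-1}\beta\gamma^{1-m}$ do not commute, and both are supported on the set where the register is zero. If $x=y$, then $u(x,y)=1$. Otherwise $u(x,y)$ moves this set off itself, so $a$ and $ubu^{-1}$ have disjoint supports. Apply Corollary 1. □

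Since ET0L languages are indexed, none of these groups has ET0L co-word problem.

## Section 3. Proof of Theorem A.

We will color derivation trees so that each color can be taken from a different derivation. The difficulty is that an index is created once but may be consumed on many branches. We keep together all the vertices at which it is consumed. Cutting a derivation at these vertices is a device of [H], used also in [G].

We use indexed grammars as defined in [HU]. Let $\mathcal G$ be a grammar for $L$ with nonterminals $N$ and start symbol $S$. The empty word plays no role, so by Aho's normal form [A] we may take all productions to be of the forms $A\to BC$, $A\to Bf$, $Af\to B$ and $A\to a$. The top of an index string is its left end. Assume $|\Sigma|\ge2$, put $\ell=\lfloor\frac12\log_{|\Sigma|}n\rfloor$, and let $n$ be large enough that $2\le 2\ell\le\eta n$.

The *type* $\tau(\omega)$ of an index string $\omega$ is the set of pairs $(A,v)\in N\times\Sigma^*$ with $|v|\le\ell$ and $A\omega\xrightarrow{*}v$. There are at most $2^{2|N|\sqrt n}$ types.

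**Lemma 2.** *If $\tau(\omega)=\tau(\omega')$, then $\tau(f\omega)=\tau(f\omega')$ for every index $f$.*

*Proof.* Take a derivation $Af\omega\xrightarrow{*}v$ with $|v|\le\ell$, and cut each branch on which this $f$ is consumed just after it is consumed. The subtrees cut off have roots labelled $B\omega$ for various $B$, and they derive subwords of $v$. Replace them by derivations of the same subwords from $B\omega'$. Replace the suffix $\omega$ by $\omega'$ in the rest of the tree. This gives $Af\omega'\xrightarrow{*}v$, and the converse follows by symmetry. □

We may therefore write $f\tau$ for the type of $f\omega$ when $\omega$ has type $\tau$. In the standard way we record types in the grammar. Let $\mathcal G'$ have nonterminals $A_\tau$, indices $f_\tau$, start symbol $S$ subscripted by the type of the empty string, and productions
$$
\begin{aligned}
A_\tau&\to B_\tau C_\tau&&\text{for each production }A\to BC,\\
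A_\tau&\to B_{f\tau}f_\tau&&\text{for each production }A\to Bf,\\
A_{f\tau}f_\tau&\to B_\tau&&\text{for each production }Af\to B,\\
A_\tau&\to v&&\text{for each }(A,v)\in\tau.
\end{aligned}
$$
By induction on a derivation from the start symbol, the subscript of each nonterminal is the type of its index string, and the subscript of each index is the type of the string beneath it. Hence $\mathcal G'$ generates only words of $L$.

Conversely let $w\in L$ have length $n$. Add subscripts to a derivation tree for $w$. On each branch stop at the first vertex which derives at most $\ell$ letters, and apply a production of the fourth kind there. We regard that vertex as a leaf carrying those letters, and call the result a *pruned tree*. Every interior vertex of a pruned tree derives more than $\ell$ letters.

An interior vertex is a *fork*, a *push* or a *pop* according as its production is of the first, second or third kind. Each pop $r$ *matches* the push $\mu(r)$ which created the index it consumes. For a fork or push $r$ put $\mu(r)=r$. The pops matching a given push derive disjoint subwords of $w$, so there are at most $n/\ell$ of them.

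A coloring of the vertices is *admissible* if every pop has the color of the push it matches and every leaf has the color of its parent. Letters take the color of the leaf carrying them, and indices take the color of the push which created them. A *junction* is a vertex whose color differs from that of its parent.

**Lemma 3.** *Every pruned tree has an admissible coloring with at most $3/\eta$ colors such that*

(1) *at most $\eta n$ letters have any one color;*

(2) *there are at most $6n/(\eta\ell)$ junctions;*

(3) *at most $2/\eta$ different index strings occur at junctions.*

*Proof.* Write $r'$ for the parent of $r$ in the pruned tree. Form a new tree $U$ whose vertices are the forks and pushes. It has the same root, and the parent in $U$ of any other vertex $r$ is $\mu(r')$. This is a proper ancestor of $r$ in the pruned tree, so $U$ is indeed a tree.

Suppose the top index at a vertex $r$ was created by the push $p$. If $r'$ is a push, then $\mu(r')=p$. If $r'$ is a fork or a pop, then $\mu(r')$ carries the same indices as $r$, so its top index was also created by $p$. Iterating, we obtain the following fact.

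(†) The path in $U$ from $\mu(r')$ towards the root reaches $p$, and at every earlier vertex of this path the top index was created by $p$.

Give each vertex of $U$ a weight equal to the number of letters carried by those of its children in the pruned tree which are leaves. The weights are at most $2\ell\le\eta n$ and sum to $n$. As long as the remaining weight exceeds $\eta n$, choose a vertex farthest from the root whose remaining subtree in $U$ has weight greater than $\eta n$, and delete that subtree. The set $Z$ of chosen vertices has at most $1/\eta$ elements, and every component of $U-Z$ has weight at most $\eta n$.

Give a separate color to each vertex of $Z$ and to each component of $U-Z$. This extends uniquely to an admissible coloring of the pruned tree, and (1) holds.

For $z\in Z$ let $R(z)$ consist of the following vertices of the pruned tree:

- $z$ and its children;
- the pops matching $z$, and their children;
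- the pops matching the push which created the top index at $z$, if there is such an index.

Then $|R(z)|\le 3+3n/\ell\le 6n/\ell$. Every vertex of $R(z)$ has the index string of $z$ or, if $z$ is a push, that of the child of $z$. Thus (2) and (3) follow once we show that each junction $r$ lies in some $R(z)$.

A junction is not a leaf. If $r$ is a fork or a push, then $r$ and $\mu(r')$ are adjacent in $U$ and differently colored. One of them is therefore some $z\in Z$, and $r\in R(z)$. If $r$ is a pop matching $p$, then $\mu(r')$ and $p$ are differently colored, so the path joining them in $U$ contains some $z\in Z$. By (†) either $z=p$ or the top index at $z$ was created by $p$. Again $r\in R(z)$.

Finally merge two colors whenever together they have at most $\eta n$ letters. This preserves admissibility and (1), and creates no junctions. At the end at most one color has $\eta n/2$ letters or fewer, so there are at most $2/\eta+1\le3/\eta$ colors. □

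Number the colors $1,2,\dots$. Deleting the edge above each junction cuts a colored tree into monochromatic *pieces*. If $r_1,\dots,r_j$ are the junctions immediately below a piece, from left to right, then the piece has frontier $v_0r_1v_1\cdots r_jv_j$ with $v_0,\dots,v_j\in\Sigma^*$. The *outline* of the colored tree is the ordered tree of its pieces, with the following data for each piece:

(a) its color, and the nonterminal of $\mathcal G'$ at its root;

(b) the lengths of $v_0,\dots,v_j$;

(c) for each of $r_1,\dots,r_j$, whether it has a top index of the color of the piece.

The outline determines the color of each position of the derived word.

**Lemma 4.** *For each color $i$ let $\Gamma_i$ be an admissibly colored pruned tree for a word $w_i$. Suppose all the $\Gamma_i$ have the same outline. Then the word which agrees with $w_i$ on the positions of color $i$, for every $i$, lies in $L$.*

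*Proof.* Assemble a tree according to the outline, taking each piece of color $i$ from $\Gamma_i$. The nonterminals fit by (a), and the leaves spell the required word by (b). It remains to supply index strings which make this a derivation in $\mathcal G'$.

Divide a colored index string into maximal monochromatic *runs*, and call the sequence of their colors its *profile*. Consider a piece of color $i$ in any admissibly colored tree. Write the index string at its root as $\sigma\rho$, where $\sigma$ is the top run if that run has color $i$, and is empty otherwise. The piece creates and consumes only indices of color $i$, so it never touches $\rho$. At a junction immediately below it the index string is therefore $\sigma'\rho$, where all indices of $\sigma'$ have color $i$. Item (c) tells whether $\sigma'$ is empty. By induction from the root, the outline determines the profile at the root of every piece.

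To the root of each piece of the assembled tree assign the index string with that profile, taking each run of color $j$ from the corresponding vertex of $\Gamma_j$. At the root of the whole tree this string is empty.

For a piece of color $i$ the assigned string is $\sigma\hat\rho$, where $\sigma\rho$ is the string at the corresponding vertex of $\Gamma_i$. The productions of the piece never touch $\rho$, so they apply equally with $\hat\rho$ in its place. Where they produce $\sigma'\rho$ at a junction of $\Gamma_i$, they now produce $\sigma'\hat\rho$. This is exactly the string assigned to that junction. Indeed $\sigma'$, if nonempty, is a run of color $i$ taken from $\Gamma_i$, and in every $\Gamma_j$ the remaining runs are unchanged across the piece. Thus the assembled tree is a derivation in $\mathcal G'$. □

We can now finish the proof of Theorem A. For each word of length $n$ in $L$ choose a pruned tree colored as in Lemma 3. Let the sets $W$ consist of the words with a common outline, and partition $[n]$ by color. Conditions (1) and (3) follow from Lemmas 3 and 4.

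Put $h=\lceil 6n/(\eta\ell)\rceil$, so that $h=\Theta(n/\log n)$. Here and below implied constants depend only on $\mathcal G$, $\Sigma$ and $\eta$. With at most $h$ junctions, the word is a product of at most $2h+1$ monochromatic factors. This gives condition (2).

It remains to count outlines. There are $2^{O(h)}$ ordered trees with at most $h+1$ vertices. By Lemma 3(3) the roots of the pieces involve at most $2/\eta+1$ types, and a list of these types can be chosen in $2^{O(\sqrt n)}$ ways. Given the list, items (a) and (c) can be chosen in $2^{O(h)}$ ways. Item (b) consists of at most $2h+1$ nonnegative integers with sum $n$, and so can be chosen in at most
$$\binom{n+2h}{2h}\le\left(\frac{e(n+2h)}{2h}\right)^{2h}=2^{O(n\log\log n/\log n)}$$
ways. The product of these bounds is $2^{O(n\log\log n/\log n)}$, as required. □

## References

[A] A. V. Aho, *Indexed grammars—an extension of context-free grammars*, J. ACM **15** (1968), 647–671.

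[AHR] R. Al Kohli, D. F. Holt and S. Rees, *Groups with ET0L co-word problem*, arXiv:2408.05323.

[Bi] J.-C. Birget, *The word problem of the Brin–Thompson group is coNP-complete*, arXiv:1902.03852.

[BE] A. Bishop and M. Elder, *Bounded automata groups are co-ET0L*, arXiv:1811.10157.

[BRS] A. Borodin, A. Razborov and R. Smolensky, *On lower bounds for read-$k$-times branching programs*, Comput. Complexity **3** (1993), 1–18.

[BY] J. Bourgain and A. Yehudayoff, *Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders*, Geom. Funct. Anal. **23** (2013), 1–41.

[Br] M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata **108** (2004), 163–192.

[DW] Z. Dvir and A. Wigderson, *Monotone expanders: constructions and applications*, Theory Comput. **6** (2010), 291–308.

[G] R. H. Gilman, *A shrinking lemma for indexed languages*, Theoret. Comput. Sci. **163** (1996), 277–281.

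[GZ] R. I. Grigorchuk and A. Żuk, *The lamplighter group as a group generated by a 2-state automaton, and its spectrum*, Geom. Dedicata **87** (2001), 209–244.

[H] T. Hayashi, *On derivation trees of indexed grammars: an extension of the uvwxy-theorem*, Publ. Res. Inst. Math. Sci. **9** (1973), 61–92.

[HM] J. Hennig and F. Matucci, *Presentations for the higher-dimensional Thompson groups $nV$*, Pacific J. Math. **257** (2012), 53–74.

[HRRT] D. F. Holt, S. Rees, C. E. Röver and R. M. Thomas, *Groups with context-free co-word problem*, J. London Math. Soc. **71** (2005), 643–657.

[HR] D. F. Holt and C. E. Röver, *Groups with indexed co-word problem*, Internat. J. Algebra Comput. **16** (2006), 985–1014.

[HLW] S. Hoory, N. Linial and A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. **43** (2006), 439–561.

[HU] J. E. Hopcroft and J. D. Ullman, *Introduction to Automata Theory, Languages, and Computation*, Addison-Wesley, 1979.

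[LS] J. Lehnert and P. Schweitzer, *The co-word problem for the Higman–Thompson group is context-free*, Bull. London Math. Soc. **39** (2007), 235–241.

[ORW] W. Ogden, R. J. Ross and K. Winklmann, *An "interchange lemma" for context-free languages*, SIAM J. Comput. **14** (1985), 410–415.

[R] W. C. Rounds, *Complexity of recognition in intermediate-level languages*, 14th Symposium on Switching and Automata Theory, IEEE, 1973, 145–158.

[WW] J. P. Wächter and A. Weiß, *An automaton group with PSPACE-complete word problem*, Theory Comput. Syst. **67** (2023), 178–218.
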